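\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}
\def\fm{\mathfrak{m}}
\def\CO{\mathcal{O}}
\def\CA{\mathcal{A}}
\def\CM{\mathcal{M}}
\def\Q{Q^{\vee}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Floer theory over Bott-Samelson cycles}
\author{Claude}
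\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae-Chow-Leung proved that the Pontryagin ring of the based loop space of a compact symmetric space $G/K$ localizes to the Floer cohomology ring of the associated real flag manifold. We give a short proof. A path in $G/K$ moves the real flag manifold inside its complexification, and we count holomorphic disks with this moving boundary condition. Over a Bott-Samelson cycle, Stokes' theorem shows that the leading term of the count comes from a single constant disk, and also that this disk is regular. The proof uses neither wrapped Floer theory nor quilts.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $G/K$ be a compact symmetric space, with Cartan decomposition $\fg=\fk\oplus\fp$. A regular element $X_0\in\fp$ has two adjoint orbits
\[ \Lambda:=K\cdot X_0\ \subset\ \CO:=G\cdot X_0 .\]
The first is the \textit{real flag manifold} $G_{\RR}/B$ of the real form $\fk\oplus\sqrt{-1}\fp$, and the second is its complexification. For a suitable $X_0$, the submanifold $\Lambda$ is a monotone Lagrangian. We write $HF^*(\Lambda,\Lambda)$ for its Floer cohomology over a commutative ring $\Bbbk$, formed as in \cite{BCL} with moment capping disks (see Section \ref{caps}). This note gives a new proof of the following result of Bae-Chow-Leung \cite{BCL}.

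\vspace{0.2cm}
\noindent\textbf{Main theorem.} \textit{The Pontryagin ring of $\Omega(G/K)$ admits a ring homomorphism
\[ \Phi: H_{-*}(\Omega(G/K);\Bbbk)\to HF^*(\Lambda,\Lambda).\]
This map is an embedding, and identifies the target with a localization of the source, whenever
\begin{enumerate}
\item $G/K$ is a Lie group, with any $\Bbbk$; or
\item $\Bbbk=\ZZ_2$, with any $G/K$.
\end{enumerate}}

\begin{example} If $G/K=(H\times H)/\Delta_H$, then $\Lambda$ is the diagonal in the square of the flag variety of $H$, and the theorem is a form of Peterson's comparison of $H_*(\Omega H)$ with quantum cohomology. This case has algebraic and algebro-geometric proofs \cite{LS,LL,Chow2,CCL}. They give finer information, but they do not treat other symmetric spaces.
\end{example}

\begin{example} If $G/K=S^2$, then $\Lambda$ is a great circle in $\CO=S^2$. Over $\ZZ_2$, the map $\Phi$ is the inclusion $\ZZ_2[t]\subset\ZZ_2[t^{\pm1}]$.
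\end{example}

Each point $p=gK$ determines a Lagrangian $\Lambda_p:=g\cdot\Lambda$. A family of paths in $G/K$ is therefore a family of moving boundary conditions for a once-punctured disk in $\CO$, and $\Phi$ counts the rigid holomorphic solutions. Let $\Q$ be the unit lattice of a maximal torus in $G/K$, and $\Q_+$ its dominant part. In cases (1) and (2), $HF^*(\Lambda,\Lambda)$ is an algebra over the group ring $\Bbbk[\Q]=\bigoplus_q\Bbbk z^q$. What we prove is the following.

\begin{theorem}\label{main} In cases (1) and (2), $\Phi$ is injective, and for each $q\in\Q_+$ there is a class $s_q$ with $\Phi(s_q)=z^q\cdot1$. The $s_q$ form a central multiplicative set, and inverting them turns $\Phi$ into an isomorphism.
\end{theorem}

We compute $\Phi$ on paths between two nearby points $p_0,p_1$. The homology of this path space has a basis of Bott-Samelson cycles $B_v$, where $v$ runs over a coset $a+\Q$. The complex $CF^*(\Lambda_{p_0},\Lambda_{p_1})$ has a basis $y_{x,v}$, where $v\in a+\Q$ and $x$ runs over the Weyl group orbit $WX_0$. Let $x_v$ be the point of $WX_0$ in the Weyl chamber of $v$.

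\vspace{0.2cm}
\noindent\textbf{Key lemma.} \textit{In cases (1) and (2), the class $\Phi[B_v]$ is represented by a cocycle
\[ c_v\in\pm y_{x_v,v}+\operatorname{span}\{y_{x,v'}\mid \ell(x)<\ell(x_v)\},\]
where $\ell:WX_0\to\RR$ is a function which is minimal only at $X_0$.}
\vspace{0.2cm}

The reason is that, by Stokes' theorem, a disk $u$ whose boundary follows a path $\gamma$ has area $\int\langle u,d\gamma\rangle$ minus the action of its output. The velocity of a Bott-Samelson path is everywhere conjugate to $v$. Hence the integral is at most $\langle x_v,v\rangle$, which is the action of $y_{x_v,v}$. Only one disk has an output of such large action, and it is constant. The linearization of this argument shows that it is regular.

The proof in \cite{BCL} passes through the wrapped Floer cohomology of $T^*(G/K)$, a count of quilts, a geometric composition isomorphism and the pearl complex. It needs specially adapted almost complex structures, with their own transversality theory, and a separate argument for the vanishing of the Floer differential. None of these steps occurs here. Beyond the foundations of monotone Floer theory and the structure theory of symmetric spaces, we use only the additive theorem of Bott-Samelson \cite{BS}, which \cite{BCL} also uses.

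Several ideas are borrowed. The Lagrangians $\Lambda_p$, the capping disks, the index computation, the function $\ell$, and the plan of deducing the theorem from a triangular formula between two base points all come from \cite{BCL}. Punctured disks with moving boundary appear in \cite{Seidel,CC}. Counts over cycles of loops were introduced by Savelyev \cite{Sav1} for Hamiltonian groups, and Zhang \cite{Zhang} constructed the analogue of $\Phi$ for Liouville manifolds. Our estimate is a Hofer length bound of the kind used in \cite{AS}. The closest precedent is the work of Savelyev \cite{Sav2}. Extending an observation of Seidel, he used such a bound to find the leading terms of certain cycles in $\Omega H$, and he suggested a version for path spaces. Chow \cite{Chow1} noticed that the Hofer length is constant on the Bott-Samelson cycles of $\Omega H$, but derived their leading terms from \cite{BCL}. Our contribution is to apply the bound directly to all Bott-Samelson cycles of all symmetric spaces, to show that the constant disk is automatically regular, and to observe that the differential then vanishes for formal reasons.

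\begin{remark} In \cite{BCL} the homomorphism of the main theorem is realized by a quilt map $\Phi_C$. We neither use nor prove that it agrees with $\Phi$. For groups, a comparison of this kind is in \cite{Chow1}.
\end{remark}

\section{Basic Settings: Lie Theory}
\subsection{Preliminaries}
We recall some textbook facts \cite[Chapter VII]{Helgason}. Here $G$ is a compact connected Lie group with an involution $\sigma$, and $K$ is an open subgroup of $G^{\sigma}$. Fix an inner product on $\fg$ invariant under $G$ and $\sigma$. Fix also a maximal abelian subspace $\ft\subset\fp$, with centralizer $M$ in $K$. Then
\[ \fk=\fm\oplus\bigoplus_{\pm\alpha}\fk_{\alpha},\qquad \fp=\ft\oplus\bigoplus_{\pm\alpha}\fp_{\alpha},\qquad m_{\alpha}:=\dim\fk_{\alpha}=\dim\fp_{\alpha},\]
with one summand for each pair of restricted roots. For $v\in\ft$, the operator $\ad(v)$ maps $\fk_\alpha$ and $\fp_\alpha$ into each other and has square $-(2\pi\alpha(v))^2$ on them. So $\exp(v)$ rotates $\fk_\alpha\oplus\fp_\alpha$ through the angle $2\pi\alpha(v)$. In particular, each $2\alpha$ is integral on the lattice
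\[\Q:=\{q\in\ft\mid\exp(q)\in K\}.\]

Call $x\in\ft$ \textit{regular} if no root vanishes on it, and put $R^+_x:=\{\alpha\mid\alpha(x)>0\}$. The stabilizers of a regular $x$ in $K$ and in $G$ are $M$ and $\exp(\ft)M$. The Weyl group $W=N_K(\ft)/M$ is generated by the root reflections and permutes the chambers simply transitively. Each $K$-orbit in $\fp$ is connected and meets $\ft$ in a $W$-orbit.

Choose a system $R^+$ of positive roots and define $X_0\in\ft$ by $\langle X_0,-\rangle=2\sum_{\alpha\in R^+}m_\alpha\alpha$. This point lies in the open dominant chamber. By $W$-invariance of the multiplicities,
\begin{equation}\label{rho}
\langle x,v\rangle=\sum_{\alpha\in R^+_x}2m_\alpha\alpha(v)\qquad(x\in WX_0,\ v\in\ft).
\end{equation}

\subsection{A family of Lagrangians}
Give $\CO=G\cdot X_0$ the symplectic form $\omega([\eta,x],[\zeta,x])=-\langle x,[\eta,\zeta]\rangle$. For $p=gK$ we identify $T_p(G/K)$ with $g\cdot\fp\subset\fg$, a subspace which contains $\Lambda_p=g\cdot\Lambda$. The map $gM\mapsto(gK,g\cdot X_0)$ identifies $G/M$ with
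\[ C:=\{(p,x)\in G/K\times\CO\mid x\in\Lambda_p\}.\]
Right multiplication by $\exp(\ft)$ makes the projection $\pi:C\to\CO$ a principal bundle for the torus $T:=\ft/\Q$. The fiber over $x=wX_0$ consists of the points $(\exp(v)K,x)$ with $v\in\ft$, and $v'\in\ft$ acts on it by $v\mapsto v+wv'$. The Maurer-Cartan equation shows that the 1-form
\[ \lambda:=\langle X_0,g^{-1}dg\rangle=\langle x,dp\rangle\]
on $C$ satisfies $d\lambda=\pi^*\omega$. Since $\lambda$ vanishes on $\{p\}\times\Lambda_p$, the half-dimensional submanifold $\Lambda_p$ is Lagrangian. It is orientable, because the normal bundle $K\times_M\ft$ of $\Lambda$ in $\fp$ is trivial.

\begin{lemma}\label{height} Let $v\in\ft$ be regular, and let $x_v$ be the point of $WX_0$ in its chamber. The function $\langle-,v\rangle$ on $\Lambda$ attains its maximum only at $x_v$.
\end{lemma}
\begin{proof} At a maximum $x$ we have $\langle\eta,[x,v]\rangle=\langle[\eta,x],v\rangle=0$ for all $\eta\in\fk$. So $[x,v]=0$, and $x\in\Lambda\cap\ft=WX_0$. If $\alpha(x)\alpha(v)<0$ for some root $\alpha$, reflecting $x$ in $\ker\alpha$ would increase $\langle x,v\rangle$.
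\end{proof}

\begin{lemma}\label{coord} For $x\in WX_0$ there is a symplectic isomorphism $T_x\CO\simeq\bigoplus_{\alpha\in R_x^+}\CC^{m_\alpha}$ under which $[\fk_\alpha,x]$ is $\RR^{m_\alpha}$, and $\exp(v)$ acts on $\CC^{m_\alpha}$ by $e^{-2\pi i\alpha(v)}$ for every $v\in\ft$. In particular, $T_x\Lambda$ is the real subspace.
\end{lemma}
\begin{proof} The space $T_x\CO$ is the $\omega$-orthogonal sum of the $\fk_\alpha\oplus\fp_\alpha$. On each summand, $I:=-\ad(x)/(2\pi\alpha(x))$ is a compatible complex structure, $[\fk_\alpha,x]=\fp_\alpha$ is Lagrangian, and $\ad(v)=-2\pi\alpha(v)I$.
\end{proof}

Fix $a\in\ft$ with $0<2\alpha(a)<\frac12$ for all $\alpha\in R^+$. Put $p_0:=eK$, $p_1:=\exp(a)K$ and $\Lambda_i:=\Lambda_{p_i}$. Since $\fp\cap\exp(a)\cdot\fp=\ft$, we have
\[\Lambda_0\cap\Lambda_1=WX_0 ,\]
and the intersection is transverse by Lemma \ref{coord}.

\subsection{Bott-Samelson cycles}
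Let $\Omega_{p,p'}$ be the space of smooth paths $\RR\to G/K$ equal to $p$ near $-\infty$ and to $p'$ near $+\infty$. We regard a piecewise smooth path on $[0,1]$ as an element of it by composing with a smooth non-decreasing surjection $t:\RR\to[0,1]$ which pauses at the break points.

The geodesics from $p_0$ to $p_1$ are $\gamma_v(t)=\exp(tv)K$, $t\in[0,1]$, for $v\in a+\Q$. Every such $v$ is regular. Let $t_1>\dots>t_n$ be the times in $(0,1)$ at which $2t\alpha(v)\in\ZZ$ for some root $\alpha$, and put $t_0=1$, $t_{n+1}=0$. The stabilizer $K_i\subset K$ of $\gamma_v(t_i)$ contains $M$, and its Lie algebra is $\fm\oplus\bigoplus_{2t_i\alpha(v)\in\ZZ}\fk_\alpha$.

\begin{definition} The \textit{Bott-Samelson cycle} $B_v$ is the connected component of $b_0:=[e,\dots,e]$ in $K_1\times_M\dots\times_MK_n/M$. It maps to $\Omega_{p_0,p_1}$ by sending $b=[k_1,\dots,k_n]$ to the broken geodesic
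\begin{equation}\label{BSpath}
\gamma_b(t):=k_1\cdots k_i\exp(tv)K,\qquad t\in[t_{i+1},t_i],\quad 0\leqslant i\leqslant n.
\end{equation}
\end{definition}

\noindent Counting the times at which each root contributes, we find
\begin{equation}\label{dimB}
\dim B_v=\sum_{\alpha\in R_v^+}m_\alpha\lfloor2\alpha(v)\rfloor.
\end{equation}

\begin{theorem}[Bott-Samelson \cite{BS}]\label{BSthm} The classes $[B_v]$, $v\in a+\Q$, form a basis of $H_*(\Omega_{p_0,p_1};\ZZ_2)$. If $G/K$ is a Lie group, the $B_v$ are orientable and form a basis over $\ZZ$, hence over any $\Bbbk$.
\end{theorem}

\section{Basic Settings: Floer Theory}
We use the standard transversality, compactness and gluing theorems for Floer's equation with monotone Lagrangian boundary conditions \cite{Oh,Seidel,Zap}. Our boundary conditions may move by a Hamiltonian isotopy. This is the same as a fixed Lagrangian boundary condition for the graph of the map; see \cite{AS} and \cite[Section 8k]{Seidel}.

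\subsection{Caps and the Floer cochain complexes}\label{caps}
For $p,p'\in\{p_0,p_1\}$, choose a regular Floer datum $(H_t,J_t)$ for the pair $(\Lambda_p,\Lambda_{p'})$. For the transverse pair $(\Lambda_0,\Lambda_1)$ we take $H_t=0$. Let $S$ be a disk with one boundary puncture and an outgoing strip-like end, so that $\partial S\simeq\RR$. Adding an interval at infinity turns $S$ into a half-disk $\widehat S$.

\begin{definition} Let $x$ be a Hamiltonian chord from $\Lambda_p$ to $\Lambda_{p'}$.
\begin{enumerate}
\item A \textit{generator} over $x$ is a homotopy class $y$ of lifts of $x$ to paths in $C$ from $(p,x(0))$ to $(p',x(1))$. We put $\CA(y):=\int_y\lambda$.
\item A \textit{cap} of $x$ is a pair $(\gamma,u)$, where $\gamma\in\Omega_{p,p'}$ and $u:S\to\CO$ is a map asymptotic to $x$ with $u(s)\in\Lambda_{\gamma(s)}$ for all $s\in\partial S$.
\end{enumerate}
\end{definition}

Along $\partial S$, the pair $(\gamma,u)$ is a lift of $u$ to $C$. Extend this lift over $\widehat S$ and restrict it to the interval at infinity. The resulting generator $y$ does not depend on the extension, and we call it the \textit{type} of the cap. Stokes' theorem gives
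\begin{equation}\label{stokes}
\int_Su^*\omega=\int_{\partial S}\langle u,d\gamma\rangle-\CA(y).
\end{equation}

\begin{lemma}\label{contractible} The caps of a given type $y$ form a weakly contractible space.
\end{lemma}
\begin{proof} We may work with continuous maps. The maps $\widehat S\to C$ extending a fixed representative of $y$ form a contractible space. This space fibers over the space of caps of type $y$, and the fiber $\Omega^2T$ is contractible.
\end{proof}

Caps are the moment capping disks of \cite{BCL}, and the lemma identifies their homotopy classes with our generators. It also shows that the index and the determinant line of the linearized Cauchy-Riemann operator of a cap, with $\gamma$ held fixed, depend only on $y$. Denote them by $\deg y$ and $o_y$.

The generators for $(\Lambda_0,\Lambda_1)$ are the classes
\[ y_{x,v}:=[\,t\mapsto(\gamma_v(t),x)\,],\qquad x\in WX_0,\quad v\in a+\Q,\]
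and $\CA(y_{x,v})=\langle x,v\rangle$. The next statement is checked in Appendix \ref{indices}.

\begin{proposition}\label{index}$~$
\begin{enumerate}
\item Each $\Lambda_p$ is monotone, with minimal Maslov number at least two.
\item The sum $\CA(y)+\deg y$ depends only on the chord underlying $y$.
\item We have $\deg y_{x,v}=-\sum_{\alpha\in R_x^+}m_\alpha\lfloor2\alpha(v)\rfloor$.
\end{enumerate}
\end{proposition}

\noindent Writing $\{\cdot\}$ for the fractional part, we obtain from (3) and \eqref{rho} that
\begin{equation}\label{ell}
\CA(y_{x,v})+\deg y_{x,v}=\sum_{\alpha\in R_x^+}m_\alpha\{2\alpha(a)\}=:\ell(x).
\end{equation}
For $\alpha\in R^+$ we have $\{2\alpha(a)\}<\frac12<\{-2\alpha(a)\}$. Hence $\ell$ is minimal only at $X_0$.

The complex $CF^*(\Lambda_p,\Lambda_{p'})$ is the free $\Bbbk$-module on the generators. The sign of the basis element $y$ is fixed by orienting $o_y$. The differential and the product count rigid strips and triangles. Gluing caps to the inputs of such a curve produces a cap of its output, and this determines the output generator and its sign, as in \cite{BCL,Zap}. We write products in the order of concatenation. A path in $G$ from $e$ to an element carrying $p$ to $p'$ identifies this complex with one for $(\Lambda_p,\Lambda_p)$. So the Maslov two bubbles on the two sides of a strip cancel as usual, and the differential squares to zero.

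The group $\Q=\pi_1(T)$ acts simply transitively on the generators over each chord. For example,
\begin{equation}\label{zq}
z^q\cdot y_{wX_0,v}=\pm y_{wX_0,v+wq}.
\end{equation}
Changing the lift of one input of a curve by $q$ changes the lift of its output by $q$. Thus for $\Bbbk=\ZZ_2$ the differential is linear over $\Bbbk[\Q]$ and the product is bilinear. The same holds in the group case for any $\Bbbk$; see Appendix \ref{signs}.

\subsection{The homomorphism}\label{hom}
A \textit{perturbation datum} on $S$ consists of a complex structure, a domain-dependent compatible almost complex structure $J$ on $\CO$, and a Hamiltonian-valued 1-form $\kappa$ vanishing on $T\partial S$. Far out on the end, we require the complex structure to be standard and $(J,\kappa)=(J_t,H_tdt)$. These data form a contractible space.

Consider a smooth family of paths $\gamma_b\in\Omega_{p,p'}$ and perturbation data, parametrized by a cube or a closed manifold $B$. We take $B$ to be oriented unless $\Bbbk=\ZZ_2$. Put
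\[\CM(B,y):=\{(b,u)\mid(\gamma_b,u)\text{ is a cap of type }y,\ (du-X_{\kappa})^{0,1}=0\}.\]
Its expected dimension is $\dim B+\deg y$. Call the family \textit{regular} if these spaces are cut out transversely over $B$ and over each of its faces. Regularity is achieved by a generic small change of $\kappa$ over a compact subset of the interior of $S$, and regular data on $\partial B$ extend to regular data on $B$.

By \eqref{stokes}, the energy of a solution is
\begin{equation}\label{energy}
E(u)=\int_{\partial S}\langle u,d\gamma_b\rangle-\CA(y)+\epsilon(u).
\end{equation}
Here $\epsilon(u)$ collects the integral of $H_t$ along the chord and the curvature integral of $\kappa$. It is bounded independently of $(b,u)$. If $H_t=0$, it tends uniformly to zero as $\kappa\to0$ in $C^\infty$ with support in a fixed compact set.

By \eqref{energy} and Proposition \ref{index}(2), the energy is bounded in each degree, so Gromov compactness applies. A bubble is a sphere, or a disk on a single Lagrangian $\Lambda_{\gamma_b(s)}$, and removing it lowers the expected dimension by at least two. In a regular family, therefore, no bubbling occurs in dimensions zero and one. The isolated solutions are finite in number. Each of them orients $\det T_bB\otimes o_y$, so we can define
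\[ c(B):=\sum_{\deg y=-\dim B}\#\CM(B,y)\,y .\]
The ends of the one-dimensional spaces are the isolated solutions over $\partial B$, and the isolated solutions over $B$ followed by a rigid strip. Hence
\begin{equation}\label{chain}
d\,c(B)=\pm\, c(\partial B).
\end{equation}

\begin{proposition}\label{functor} For any $G/K$ and any $\Bbbk$, there are graded linear maps $\Phi:H_{-*}(\Omega_{p,p'};\Bbbk)\to HF^*(\Lambda_p,\Lambda_{p'})$ such that
\begin{enumerate}
\item $\Phi[B]=[c(B)]$ for every regular family over a closed manifold $B$; and
\item $\Phi$ takes concatenation to the Floer product, and constant paths to units.
\end{enumerate}
\end{proposition}
\begin{proof}
We use generic cubes, as in \cite{Hutchings}. Regular families over cubes, modulo the degenerate ones, form a chain complex. Forgetting the perturbation data maps it to the complex of smooth cubical chains of $\Omega_{p,p'}$. This map is a chain homotopy equivalence: an inverse and a homotopy are built by induction on dimension, extending regular data from the boundary of a cube to its interior and using pulled-back data on degenerate cubes. A degenerate family has no isolated solutions. So by \eqref{chain}, $c$ induces a map $\Phi$ on homology.

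(1) Represent $[B]$ by a smooth cubical cycle in $B$ all of whose faces are transverse to the projections $\CM(B,y)\to B$. The pulled-back families are regular. The cycle has degree one, so it counts each isolated solution once.

(2) Take two cycles of regular cubes, one in $\Omega_{p,p'}$ and one in $\Omega_{p',p''}$. Glue their copies of $S$ to the two inputs of the triangle defining the product. The glued surface is again a once-punctured disk, and its boundary condition is the concatenated path. We thus obtain a cycle of families representing the Pontryagin product.

As the necks become long, solutions of expected dimension at most zero converge to two caps and a triangle. Each of these three pieces lies in a moduli space of non-negative dimension. Hence all three are rigid, and the limit has no further strips or bubbles. By the gluing theorem, for long necks the solutions in question are regular and correspond bijectively to such triples. So the count for the glued cycle is the product of the two counts. A small perturbation makes the glued cycle regular in all dimensions without changing its count.

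Finally, the count for a constant path is the definition of the Floer unit.
\end{proof}

The case $p=p'=p_0$ is the ring homomorphism of the main theorem.

\section{Proof of the main theorem}
From now on we are in case (1) or case (2).

\subsection{The leading term}
Fix $v\in a+\Q$ and write $y_v:=y_{x_v,v}$. By \eqref{dimB} and Proposition \ref{index}(3),
\[ \deg y_v=-\dim B_v,\qquad\CA(y_v)=\langle x_v,v\rangle .\]
Give the family $B_v$ any perturbation datum which is independent of $b$ and has $\kappa=0$. The constant map $u_0\equiv x_v$ defines a solution $(b_0,u_0)\in\CM(B_v,y_v)$.

\begin{lemma}\label{unique} Every solution other than $(b_0,u_0)$ has a type $y$ with $\CA(y)<\CA(y_v)$.
\end{lemma}
\begin{proof} Let $(b,u)$ be a solution of type $y$. For $t\in[t_{i+1},t_i]$ put $g_t:=k_1\cdots k_i\exp(tv)$. By \eqref{BSpath}, the velocity of $\gamma_b$ at time $t$ is $g_t\cdot v$, and the corresponding boundary value of $u$ lies in $g_t\cdot\Lambda$. Lemma \ref{height} gives
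\[\langle u,\dot\gamma_b\rangle=\langle g_t^{-1}\cdot u,v\rangle\leqslant\langle x_v,v\rangle,\]
with equality only where $u=g_t\cdot x_v=k_1\cdots k_i\cdot x_v$. Since $u$ is holomorphic, \eqref{stokes} yields
\[0\leqslant\int_Su^*\omega\leqslant\CA(y_v)-\CA(y).\]
Suppose $\CA(y)=\CA(y_v)$. Then $u$ is constant, and its value is $k_1\cdots k_i\cdot x_v$ for every $i$. Taking $i=0$ gives $u=u_0$. It follows that every $k_i$ fixes $x_v$, so $k_i\in M$ and $b=b_0$.
\end{proof}

\noindent The infinitesimal version of this argument, given in Appendix \ref{trans}, proves the following.

\begin{lemma}\label{regular} The solution $(b_0,u_0)$ is a regular point of $\CM(B_v,y_v)$.
\end{lemma}

\begin{proof}[Proof of the key lemma]
Make the family regular by a small $\kappa$ supported in a fixed compact set, and put $c_v:=c(B_v)$. This cocycle represents $\Phi[B_v]$. Consider the solutions whose type satisfies $\CA(y)\geqslant\CA(y_v)$. The bound $\int\langle u,d\gamma_b\rangle\leqslant\CA(y_v)$ used only the boundary condition. So by \eqref{energy}, their energies tend to zero as $\kappa\to0$. They can then neither bubble nor break, and by Lemma \ref{unique} they converge to $(b_0,u_0)$. By Lemma \ref{regular} and the implicit function theorem, for small $\kappa$ there is exactly one such solution, and its type is $y_v$.

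Every other generator $y_{x,v'}$ occurring in $c_v$ therefore has the same degree as $y_v$ and smaller action. By \eqref{ell}, this means that $\ell(x)<\ell(x_v)$.
\end{proof}

\subsection{The final step}
\begin{proof}[Proof of Theorem \ref{main}]
We draw three conclusions from the key lemma about the map
\[\Phi:H_{-*}(\Omega_{p_0,p_1})\to HF^*(\Lambda_0,\Lambda_1).\]

\textit{(a) The differential vanishes, and the image of $\Phi$ generates the target over $\Bbbk[\Q]$.} For each $x\in WX_0$, choose $v(x)\in a+\Q$ in the chamber of $x$. By \eqref{zq}, the elements $y_{v(x)}=y_{x,v(x)}$ form a $\Bbbk[\Q]$-basis of $CF^*(\Lambda_0,\Lambda_1)$. The cocycles $c_{v(x)}$ are obtained from them by a triangular matrix with diagonal entries $\pm1$, so they form a basis too. Both claims follow, since the differential is $\Bbbk[\Q]$-linear.

\textit{(b) The map $\Phi$ is injective.} By Theorem \ref{BSthm} and (a), it suffices to show that the $c_v$ are linearly independent over $\Bbbk$. Given a non-trivial combination $\sum n_vc_v$, choose $v$ with $n_v\neq0$ and $\ell(x_v)$ maximal. The coefficient of $y_v$ in the combination is $\pm n_v\neq0$.

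\textit{(c) For $q\in\Q_+$ and a suitable orientation of $B_{a+q}$, we have $\Phi[B_{a+q}]=z^q\,\Phi[B_a]$.} Indeed, $x_{a+q}=X_0$ minimizes $\ell$, so $c_{a+q}=\pm y_{X_0,a+q}$ has no lower terms. Now apply \eqref{zq}.

The cycle $B_a$ is the single path $\gamma_a$. Its class $\beta$ is invertible under concatenation, the inverse being the class of the reversed path. By Proposition \ref{functor}(2), right multiplication by $\beta^{-1}$ and by $\Phi(\beta^{-1})$ identifies the map just studied with
\[\Phi:H_{-*}(\Omega_{p_0,p_0})\to HF^*(\Lambda,\Lambda),\]
and the identification of the targets is $\Bbbk[\Q]$-linear. So this ring homomorphism is injective, its image generates the target over $\Bbbk[\Q]$, and it sends $s_q:=[B_{a+q}]\cdot\beta^{-1}$ to $z^q\cdot1$.

The elements $z^q\cdot1$ are central units. By injectivity, the $s_q$ are central, $s_0=1$ and $s_qs_{q'}=s_{q+q'}$. Thus $\Phi$ extends to an injective homomorphism on the localization at $\{s_q\}$. Every element of $\Q$ is a difference of two dominant ones, so the image of the extension contains $\Bbbk[\Q]\cdot1$. Hence the extension is surjective. This proves Theorem \ref{main}, and with it the main theorem.
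\end{proof}

\appendix
\section{The indices}\label{indices}
\begin{proof}[Proof of Proposition \ref{index}]
Let $u$ be a map from the closed disk to $\CO$ whose boundary follows $\Lambda_{\gamma(s)}$ for a loop $\gamma$ in $G/K$. We claim that its Maslov index is
\begin{equation}\label{maslov}
\mu=\int u^*\omega-\int\langle u,d\gamma\rangle .
\end{equation}
Since $d\lambda=\pi^*\omega$, both sides are homotopy invariants of $(\gamma,u)$. Contract $u$ to $X_0$ and lift the homotopy of its boundary to $C$. This reduces us to $u\equiv X_0$ and $\gamma(t)=\exp(tq)K$ with $q\in\Q$. Then $\mu=-\sum_{\alpha\in R^+}2m_\alpha\alpha(q)$ by Lemma \ref{coord}, and the right-hand side is $-\langle X_0,q\rangle$. These agree by \eqref{rho}.

For constant $\gamma$, \eqref{maslov} says that $\Lambda_p$ is monotone. Its Maslov indices are even because it is orientable. This proves (1).

Two caps of one chord, of types $y$ and $y'$, fit together to form a disk with $\mu=\deg y-\deg y'$. By \eqref{stokes}, the right-hand side of \eqref{maslov} is then $\CA(y')-\CA(y)$. This proves (2).

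For (3), use the cap $(\gamma_v,u\equiv x)$. By Lemma \ref{coord}, its operator is homotopic to a sum of operators $\bar\partial$ on functions $S\to\CC$, with $m_\alpha$ summands for each $\alpha\in R_x^+$. The boundary condition of such a summand is $e^{-i\theta}\RR$, where $\theta$ runs from $0$ to $\theta_1=2\pi\alpha(v)\notin\pi\ZZ$. Its index is $-\lfloor\theta_1/\pi\rfloor$ by the standard rank one formula \cite[Section 11]{Seidel}.
\end{proof}

\section{Transversality}\label{trans}
\begin{proof}[Proof of Lemma \ref{regular}]
The linearized problem has index $\dim B_v+\deg y_v=0$, so it suffices to show that its kernel vanishes. Write $x=x_v$. An element of the kernel consists of a vector
\[(\eta_1,\dots,\eta_n)\in T_{b_0}B_v,\qquad\eta_i\in\bigoplus_{2t_i\alpha(v)\in\ZZ}\fk_\alpha,\]
and a map $\xi:S\to T_x\CO$. Because $u_0$ is constant, $\xi$ is holomorphic for the domain-dependent complex structure given by $J$ at $x$. It decays exponentially on the end. Differentiating the boundary condition $(k_1\cdots k_i)^{-1}\cdot u\in\exp(tv)\cdot\Lambda$ gives
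\begin{equation}\label{linbc}
\xi\in[\eta_1+\dots+\eta_i,x]+\exp(tv)\cdot T_x\Lambda\qquad\text{for }t\in[t_{i+1},t_i].
\end{equation}

Let $f:S\to\CC$ be one of the coordinates of $\xi$ provided by Lemma \ref{coord}, belonging to a root $\alpha\in R^+_x$. Since $x$ and $v$ lie in the same chamber, $\theta:=2\pi\alpha(v)t$ is non-decreasing along $\partial S$. Condition \eqref{linbc} says that on $\partial S$
\[ f=\zeta+re^{-i\theta},\]
where $r$ is real and $\zeta$ is a real step function. The function $\zeta$ vanishes near $+\infty$, and it jumps only at points where $\sin\theta=0$. Between the jumps,
\[-\im f\;d\re f=r\sin\theta\;d(r\cos\theta)=\tfrac12\,d(r^2\sin\theta\cos\theta)-\tfrac12\,r^2d\theta .\]
The function $r^2\sin\theta\cos\theta$ vanishes at the jumps and near $-\infty$. It also tends to zero at $+\infty$, where $|r|=|f|$. So the exact term integrates to zero. Summing over all coordinates and applying Stokes' theorem, we get
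\[\frac12\int_S|d\xi|^2=\int_S\xi^*\omega=-\frac12\sum_f\int_{\partial S}r^2d\theta\leqslant0 .\]
Hence $\xi$ is constant, and therefore zero. For $t_{i+1}<t<t_i$, the subspaces $T_x\Lambda$ and $\exp(tv)\cdot T_x\Lambda$ are transverse. So \eqref{linbc} forces $[\eta_1+\dots+\eta_i,x]=0$ for every $i$, and all the $\eta_i$ vanish.
\end{proof}

\section{Signs}\label{signs}
The lines $o_y$ are the determinant lines of caps, and the signs of strips and triangles are defined by gluing caps. The gluing arguments of Section \ref{hom} therefore respect orientations by construction, up to the Koszul signs from reordering graded lines. If one's conventions produce a factor $(-1)^{kl}$ in the product of classes of dimensions $k$ and $l$, it is removed by multiplying $c(B)$ by $(-1)^{k(k-1)/2}$, where $k=\dim B$. This factor plays no role in case (2), nor in case (1), where all classes have even degree.

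It remains to define the action of $\Q$ on the lines $o_y$ when $G/K$ is a group $H$. Here $\CO=F^-\times F$, where $F$ is the flag variety of $H$, and $\Lambda_h$ is the graph of $h:F\to F$. Choose each Floer Hamiltonian to be a sum of functions on the two factors. For a cap $(\gamma,(u_1,u_2))$, glue $u_1^*TF$ to $u_2^*TF$ along $\partial S$ by the differential of $\gamma(s):F\to F$. The result is a symplectic vector bundle over the double of $S$, which is a plane with a cylindrical end. The linearized operator deforms to a Cauchy-Riemann operator on this bundle whose asymptotics depend only on the chord. In the same way, strips and triangles double to cylinders and pairs of pants.

We are now in the setting of Hamiltonian Floer theory. The operators for $y$ and $z^q\cdot y$ differ by gluing in a complex vector bundle over a sphere. The complex orientation of the operator on that bundle gives an isomorphism $o_y\simeq o_{z^q\cdot y}$, and these isomorphisms commute with all gluing maps \cite{FH}. This is the usual Novikov module structure, under which $HF^*(\Lambda,\Lambda)$ is the quantum cohomology of $F$ over $\Bbbk[\Q]$. In particular, the differential is linear and the product is bilinear over $\Bbbk[\Q]$.

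\end{document}
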